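\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\parskip \medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ol}{\overline}

\begin{document}

\title{Ergodicity of Speed Up Zig-Zag under first order conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Speed Up Zig-Zag is a Piecewise Deterministic Markov Process designed by Vasdekis and Roberts for sampling from heavy tailed distributions. Their ergodicity theorem rests on a second order assumption on the target. We show that this assumption is not needed for non-explosion, invariance or ergodicity, but that without it exponential ergodicity can fail, even for a polynomial potential. We then prove exponential and uniform ergodicity, in every dimension and without refreshment, under conditions involving only first derivatives. For a Student target with $\nu$ degrees of freedom in dimension $d\ge2$ and speed $(1+|x|^2)^{(1+k)/2}$, the process is non-explosive if and only if $k\le\nu$, exponentially ergodic if and only if $0\le k\le\nu$, and uniformly ergodic if and only if $0<k\le\nu$.

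\noindent\textbf{MSC2020 subject classifications:} Primary 60J25; Secondary 65C05.
\end{abstract}

\maketitle

\section{Introduction}

Piecewise deterministic Markov processes give non-reversible MCMC algorithms that can be run without discretisation error. One of the best known is the Zig-Zag sampler \cite{BFR}. Bierkens, Roberts and Zitt \cite{BRZ} proved that it is ergodic for $C^3$ potentials with a non-degenerate local minimum and sufficient growth, and exponentially ergodic for light tailed targets whose Hessian is small compared with the gradient. Convergence in $L^2$ is obtained in \cite{ADNR}, using a positive refresh rate and a Hessian bound.

A process with bounded speed cannot be exponentially ergodic on a heavy tailed target. Vasdekis and Roberts \cite{VR} therefore let the speed depend on the position, and proved that the resulting Speed Up Zig-Zag (SUZZ) process is exponentially ergodic under a list of assumptions. One of these concerns second derivatives, and they expressed the belief that it is unnecessary. They treated isotropic Student targets separately, for two speed functions and $\nu>\frac{27}{2}d^3+2-d$ degrees of freedom. They proved uniform ergodicity in dimension one and left higher dimensions open.

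Bertazzi and Vasdekis \cite{BV} later identified SUZZ as a time change of the original Zig-Zag. They deduced invariance and a law of large numbers when the unit speed process satisfies the hypotheses of \cite[Theorem 1]{BRZ}. Under further assumptions, their Proposition 4.9 gives exponential ergodicity and, for the speed functions $s=e^{bU}$ with $0<b<1$, uniform ergodicity. Exponential convergence of a tempered Bouncy Particle Sampler, with refreshment and Hessian bounds, is proved in \cite{MN}. For tempered Langevin diffusions on polynomial tails, the regimes of explosion and convergence are known \cite{FR,MX}.

In this article we determine where the second order assumption of \cite{VR} can be deleted, and we give a first order substitute where it cannot. The substitute is a contour condition of the kind used for Random Walk Metropolis by Jarner and Hansen \cite{JH}. Under it we do not write down a Lyapunov function. We prove an isoperimetric inequality for the motions available to the process, and turn it into an $L^2$ bound on a resolvent by Cheeger's classical argument. Part of the proof tests against functions that are odd in the velocity, as in hypocoercivity \cite{DMS}. To reach every starting point, we use an induction over the affine subspaces on which the process lives while some coordinates have not yet switched. This is related to the proof of non-evanescence in \cite{BRZ}.

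The paper is arranged as follows. Section 2 recalls the process and the main theorem of \cite{VR}, and Theorem \ref{thm:counter} gives the counterexample. Section 3 contains the positive results. Theorem \ref{thm:erg} gives non-explosion, invariance and ergodicity under a single growth condition. Theorem \ref{thm:exp} gives exponential ergodicity and contains the main theorem of \cite{VR}. Theorem \ref{thm:unif} gives uniform ergodicity in every dimension. Theorem \ref{thm:poly} and Corollary \ref{cor:power} classify the speed functions used in practice. The proofs are in the Appendices.

\section{The Speed Up Zig-Zag Process}

\subsection{Definition of the process}
Throughout, $U,s\in C^1(\R^d)$, $s>0$, and $\pi(dx)\propto e^{-U(x)}dx$ is a probability measure. The state space is $E=\R^d\times\{\pm1\}^d$, with points $z=(x,\theta)$, and $\mu$ is the product of $\pi$ and the uniform distribution. We set
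\[
W=U-\log s,\qquad A=s\nabla W=s\nabla U-\nabla s,\qquad \jx=(1+|x|^2)^{1/2}.
\]
The SUZZ process $Z_t=(X_t,\Theta_t)$ follows $\dot X_t=\Theta_t\,s(X_t)$, and the $i$th component of $\Theta_t$ changes sign at rate
\[
\lambda_i(x,\theta)=[\theta_iA_i(x)]^++\gamma_i(x).
\]
The new velocity is written $F_i\theta$. The refresh rates $\gamma_i\ge0$ are Borel and locally bounded, and $\gamma=\sum_i\gamma_i$. The process is \emph{canonical} if $\gamma\equiv0$. The original Zig-Zag is the case $s\equiv1$.

Following \cite{BV}, let $\tilde Z=(\tilde X,\tilde\Theta)$ be the \emph{base process}, which has unit speed and rates $\ell_i=\lambda_i/s=[\theta_i\partial_iW]^++\gamma_i/s$. It is defined for all times, and
\[
Z_{T(t)}=\tilde Z_t,\qquad T(t)=\int_0^t\frac{du}{s(\tilde X_u)}.
\]
The explosion time of $Z$ is $\zeta=T(\infty)$. We call $Z$ \emph{non-explosive} if $\zeta=\infty$ a.s.\ from every starting point, and write $P_t$ for its semigroup. The process is \emph{ergodic} if $\|P_t(z,\cdot)-\mu\|_{TV}\to0$ for all $z$. It is \emph{exponentially ergodic} if this distance is at most $M(z)\rho^t$ for some finite function $M$ and some $\rho<1$, and \emph{uniformly ergodic} if $M$ can be taken constant. Unless stated otherwise, limits are taken as $|x|\to\infty$.

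\subsection{The role of the second order assumption}
Theorem 3.3 of \cite{VR} states that SUZZ is exponentially ergodic under the following conditions.
\begin{itemize}
\item[(H1)] $|x|^{d-1}s(x)e^{-U(x)}\to0$.
\item[(H2)] $\gamma_i\le\bar\gamma$ for all $i$, and $\liminf\|A\|_1>\max\{3d,4d(d-1)\}\bar\gamma$.
\item[(H3)] Some iterated logarithm of $\|A\|_1$ is $o(W)$.
\item[(H4)] $A\in C^1$ and, for every $j$,
\[
\frac{s\,|\nabla A_j|}{|A|\,(1+|A_j|)\,(1+\log(1+|A_j|))}\to0 .
\]
\item[(H5)] $s\in C^2$, $W\in C^3$, and $W$ has a non-degenerate local minimum.
\end{itemize}
Condition (H4) is also assumed in their general theorems on non-explosion and invariance. Our first result shows that it cannot simply be deleted from their Theorem 3.3.

\begin{theorem}[Non-Exponential Ergodicity]\label{thm:counter}
Let $d\ge2$, let $s\equiv1$, let the refresh rates be bounded, and let
\[
U(x)=x_1^2+(1+x_1^{26})(x_2-x_1)^2+\sum_{i\ge3}x_i^2 .
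\]
Then (H1), (H2), (H3) and (H5) hold, and $x\cdot\nabla U\ge c|x|^2$ for some $c>0$. The process is not exponentially ergodic.
\end{theorem}

This potential has a narrowing valley which is not parallel to a coordinate axis. The example was suggested by \cite{BKR}, where the Zig-Zag process is shown to move diffusively along such valleys for Gaussian targets.

\section{Stability and Convergence}

\subsection{General results}
For stability, the first of the five conditions is enough.

\begin{theorem}[Non-Explosion, Invariance and Ergodicity]\label{thm:erg}
Assume (H1). Then the SUZZ process is non-explosive, has $\mu$ as invariant measure, and is positive Harris recurrent and ergodic.
\end{theorem}

For exponential ergodicity, the gradient part of the rates should not vanish at infinity and should not be dominated by the refreshment.

\begin{assumption}[Rates]\label{ass:rates}
$\liminf|A|>0$ and $\gamma=O(|A|)$.
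\end{assumption}

The next assumption excludes the valley of Theorem \ref{thm:counter} without using second derivatives.

\begin{assumption}[Contours]\label{ass:contour}
\[
\text{(i) }\liminf x\cdot\nabla W>d-1,\quad
\text{(ii) }\liminf\frac{x\cdot\nabla W}{|x|\,|\nabla W|}>0,\quad
\text{(iii) }\log^+|\nabla W|=o(W).
\]
\end{assumption}

\begin{remark}
Part (i) is a differential form of (H1), which it implies. Part (ii) says that the angle between $x$ and $\nabla W(x)$ stays away from a right angle. Part (iii) excludes only gradients that are exponentially large in $W$.
\end{remark}

Alternatively, one may keep (H4) and weaken the other hypotheses.

\begin{assumption}\label{ass:second}
$W\to\infty$, (H4) holds, and $\limsup2\gamma/\|A\|_1<1$.
\end{assumption}

Our main results are the following.

\begin{theorem}[Exponential Ergodicity]\label{thm:exp}
Suppose that Assumption \ref{ass:rates} holds, together with either Assumption \ref{ass:contour} or Assumption \ref{ass:second}. Then the conclusions of Theorem \ref{thm:erg} hold, and there are $C<\infty$ and $\rho<1$ such that
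\[
\|P_t((x,\theta),\cdot)-\mu\|_{TV}\le Ce^{W(x)/2}\rho^t\qquad\text{for all }(x,\theta)\in E,\ t\ge0 .
\]
\end{theorem}

\begin{theorem}[Uniform Ergodicity]\label{thm:unif}
In the setting of Theorem \ref{thm:exp}, let $\underline A(t)=\inf\{|A(x)|:W(x)\ge t\}$. If $\int^\infty dt/\underline A(t)<\infty$, then the process is uniformly ergodic.
\end{theorem}

As in \cite{VR}, it follows from \cite[Theorem 2]{CG} that every skeleton of an exponentially ergodic SUZZ process satisfies a central limit theorem for functions in $L^{2+\epsilon}(\mu)$.

\subsection{Practical choices of speed functions}\label{sec:practical}
For $k\in\R$, let SUZZ($k$) be the canonical process with $s(x)=\jx^{1+k}$. Its deterministic dynamics explode exactly when $k>0$. We first consider targets such that, for some $\nu>0$,
\begin{equation}\label{eq:poly}
U(x)=(d+\nu)\log\jx+O(1),\qquad x\cdot\nabla U\to d+\nu,\qquad|\nabla U|=O(1/|x|).
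\end{equation}
Every Student distribution with $\nu$ degrees of freedom satisfies \eqref{eq:poly}, whatever its location and scale matrix.

\begin{theorem}[Polynomial Tails]\label{thm:poly}
Let $d\ge2$ and assume \eqref{eq:poly}. Then SUZZ($k$) is
\begin{itemize}
\item non-explosive if and only if $k\le\nu$, and in that case it is ergodic;
\item exponentially ergodic if and only if $0\le k\le\nu$;
\item uniformly ergodic if and only if $0<k\le\nu$.
\end{itemize}
\end{theorem}

\begin{remark}
At the endpoint $k=\nu$, condition (H1) fails and the process is nevertheless uniformly ergodic. This requires $d\ge2$: for the one-dimensional Cauchy distribution, SUZZ($1$) never switches and so explodes. The thresholds $0$ and $\nu$ agree with those in \cite{FR,MX} for the tempered Langevin diffusion whose diffusion matrix is of order $|x|^{2+k}$.
\end{remark}

\begin{corollary}[Lighter Tails]\label{cor:power}
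Let $d\ge1$ and $\alpha,c,C>0$. Suppose that $c|x|^\alpha\le x\cdot\nabla U\le|x|\,|\nabla U|\le C|x|^\alpha$ for large $|x|$. Then SUZZ($k$) is ergodic for every $k$. It is exponentially ergodic if and only if $k\ge-\alpha$, and uniformly ergodic if and only if $k>0$.
\end{corollary}

\subsection{Comparison with earlier results}
Conditions (H1), (H2) and (H4) imply Assumptions \ref{ass:rates} and \ref{ass:second}. Hence Theorem \ref{thm:exp} contains Theorem 3.3 of \cite{VR}, and shows that (H3) and (H5) can be dropped from it. For Student targets, Proposition 3.1 of \cite{VR} requires $\nu>107982$ when $d=20$. Theorem \ref{thm:poly} covers every $\nu$, including the correlated twenty-dimensional target with $\nu=3$ simulated there. For lighter tails, Corollary \ref{cor:power} shows that any superlinear power gives uniform ergodicity, whereas the speeds $e^{bU}$ of \cite{BV} grow faster than every power.

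The results also apply to the original Zig-Zag. Theorem \ref{thm:erg} removes the $C^3$ assumption and the non-degenerate minimum from \cite[Theorem 1]{BRZ}, and weakens its growth condition. Corollary \ref{cor:power} with $k=-1$ gives exponential ergodicity for $\alpha\ge1$ with no refreshment and no Hessian bound.

The first order hypotheses of Theorem \ref{thm:exp} are sharp in the following sense. For $d\ge2$, Theorem \ref{thm:poly} shows that the constant $d-1$ in (i) cannot be lowered and that $\liminf|A|>0$ cannot be dropped. Theorem \ref{thm:counter} shows that (ii) cannot be dropped. We do not know whether (iii) can be removed, and we make no claim about how the constants depend on $d$.

\appendix

\section{Time reversal and the generator}

Positive constants $c,C$ may change from line to line, and $B_R$ is the ball of radius $R$ about the origin. For a function $f$ on $E$ we write
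\[
\ol f(x)=\sum_\theta f(x,\theta),\qquad\check f(x,\theta)=f(x,-\theta),\qquad\Delta_if(x,\theta)=f(x,F_i\theta)-f(x,\theta).
\]
We often use that
\begin{equation}\label{eq:odd}
\ol{f\psi}=-\tfrac12\,\ol{\psi\,\Delta_if}\qquad\text{whenever }\psi(x,F_i\theta)=-\psi(x,\theta).
\end{equation}

The next lemma is the familiar skew-reversibility of the Zig-Zag process (see \cite{AL}), in a form that allows explosion.

\begin{lemma}\label{lem:dual}
For Borel $f,g\ge0$ we have $\int g\,P_tf\,d\mu=\int\check f\,P_t\check g\,d\mu$. In particular, $\mu$ is invariant if the process is non-explosive.
\end{lemma}

\begin{proof}
Fix an initial velocity, switching times $t_1<\dots<t_n<t$, and the coordinates $i_1,\dots,i_n$ that switch. Where it is defined, the map $x_0\mapsto x_t$ is injective and preserves $dx/s$, because the flow of each field $s\theta$ does. The probability density of the path is
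\[
p=\prod_m\lambda_{i_m}(x_{t_m},\theta_{t_m-})\,\exp\Big\{-\int_0^t\sum_i\lambda_i(x_u,\theta_u)\,du\Big\}.
\]
Let $p'$ be the density of the reversed path $(x_{t-u},-\theta_{t-u})$. The product is the same for $p'$, since $\lambda_i$ depends on $\theta$ only through $\theta_i$. Also $\sum_i(\lambda_i(x,\theta)-\lambda_i(x,-\theta))=s\,\theta\cdot\nabla W$, which is the time derivative of $W$ along the path. Hence $e^{-W(x_0)}p=e^{-W(x_t)}p'$. Since $\pi\propto e^{-W}dx/s$, summing and integrating over all paths gives the identity. Taking $g=1$ gives the last claim.
\end{proof}

We call a locally bounded Borel function $f$ \emph{regular} if each map $t\mapsto f(x+t\theta,\theta)$ is locally Lipschitz, with a derivative $\partial_\theta f$ that is locally bounded on $E$. The generator of the base process is $\cL f=\partial_\theta f+\sum_i\ell_i\Delta_if$.

\begin{lemma}\label{lem:FK}
Let $q=q(x)\ge0$ and $g=g(x,\theta)\ge0$ be Borel and locally bounded. If
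\[
f(z)=\E_z\int_0^\infty g(\tilde Z_t)\,e^{-\int_0^tq(\tilde X_u)du}\,dt
\]
is bounded, then $f$ is regular and $qf-\cL f=g$ a.e.\ on every line $\{(x+t\theta,\theta):t\in\R\}$. The same holds, with $g=0$, for $f(z)=\E_z\exp\{-\int_0^\infty q(\tilde X_u)du\}$.
\end{lemma}

\begin{proof}
Let $Q(t)=\int_0^t(q+\sum_i\ell_i)(x+u\theta,\theta)\,du$. Conditioning on the first switch gives
\[
f(x,\theta)=e^{-Q(t)}f(x+t\theta,\theta)+\int_0^te^{-Q(u)}\Big(g+\sum_i\ell_i\,(f+\Delta_if)\Big)(x+u\theta,\theta)\,du .
\]
Solve for $f(x+t\theta,\theta)$ and differentiate in $t$.
\end{proof}

A \emph{flat} through $x_0$ is an affine subspace $H=x_0+\operatorname{span}S$, where $S\subset\{\pm1\}^d$. There are finitely many flats through $x_0$, among them $\{x_0\}$ and $\R^d$. Each carries the Lebesgue measure of its own dimension. We write $\theta\parallel H$ if $\theta$ is parallel to $H$. Otherwise $H+\R\theta$ is a flat of one more dimension.

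A function $u$ on $H\times\{\pm1\}^d$ is \emph{regular on $H$} if it is regular along the lines of $H$ for $\theta\parallel H$ and vanishes for $\theta\nparallel H$. For the latter velocities we set $\partial_\theta u=0$. If $u$ has compact support, then $\int_H\partial_\theta u=0$. Define
\[
\Gamma(u)=\sum_{\theta,i}\ell_i(\Delta_iu)^2,\qquad
\cD u=\sum_\theta\Big(|\partial_\theta u|+\sum_i|\partial_iW|\,|\Delta_iu|\Big),
\]
and note that $\Gamma(u)\ge\frac12\sum_{\theta,i}|\partial_iW|(\Delta_iu)^2$.

\begin{lemma}\label{lem:energy}
Let $u\ge0$ be regular on a flat $H$ of positive dimension. Then
\begin{equation}\label{eq:div1}
\sum_\theta\partial_\theta(ue^{-W})=\ol{\cL u}\,e^{-W}.
\end{equation}
Suppose also that $qu-\cL u=g$ a.e.\ on $H$ for $\theta\parallel H$, with $q,g$ as in Lemma \ref{lem:FK}. Then, a.e.\ on $H$,
\begin{align}
\sum_\theta\partial_\theta(u^2e^{-W})&=\big(\Gamma(u)+2q\ol{u^2}-2\ol{ug}\big)e^{-W},\label{eq:div2}\\
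\cD(u^2)&\le C\Big(\big(\Lambda\,\ol{u^2}\,\Gamma(u)\big)^{1/2}+q\ol{u^2}+\ol{ug}\Big),\label{eq:Du2}
\end{align}
where $\Lambda$ is any function with $|\nabla W|+\gamma/s\le C\Lambda$. If moreover $W\to\infty$, and $\varphi\in C^1(\R)$ vanishes for large arguments, then
\begin{equation}\label{eq:cacc}
\int_H\varphi(W)^2\big(\Gamma(u)+q\ol{u^2}\big)e^{-W}\le C\int_H\Big(\varphi(W)^2\,\ol{ug}+\varphi'(W)^2|\nabla W|\,\ol{u^2}\Big)e^{-W}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\ell_i(x,\theta)-\ell_i(x,F_i\theta)=\theta_i\partial_iW$, we have $\sum_\theta\ell_i\Delta_iu=-\sum_\theta u\,\theta_i\partial_iW$. This gives \eqref{eq:div1}. Applying it to $u^2$, with $\cL(u^2)=2u\cL u+\sum_i\ell_i(\Delta_iu)^2$, gives \eqref{eq:div2}. For \eqref{eq:Du2}, substitute $\partial_\theta u=qu-g-\sum_i\ell_i\Delta_iu$ for $\theta\parallel H$ and use the Cauchy--Schwarz inequality.

Finally, multiply \eqref{eq:div2} by $\varphi(W)^2$ and integrate by parts. The left side becomes $-2\int_H\varphi\varphi'\sum_\theta u^2\,\theta\cdot\nabla W\,e^{-W}$. By \eqref{eq:odd}, $|\sum_\theta u^2\,\theta\cdot\nabla W|\le C(|\nabla W|\,\ol{u^2}\,\Gamma(u))^{1/2}$, and Young's inequality gives \eqref{eq:cacc}.
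\end{proof}

\section{Reachability and small sets}

A \emph{move} is one of the maps $(x,\theta)\mapsto(x+t\theta,\theta)$ with $t\ge0$, or the map $(x,\theta)\mapsto(x,F_i\theta)$ on the open set $\{\theta_i\partial_iW>0\}$. An \emph{admissible path}, in the terminology of \cite{BRZ}, is a finite sequence of moves. It remains admissible after a small translation or a small increase in the lengths of its segments. Near such a path, the density of the switching times is bounded below. Therefore:
\begin{itemize}
\item[($*$)] if an admissible path leads from $z$ into an open set $O$, then for some $t$ the function $P_t(\cdot,O)$ is bounded away from zero near $z$.
\end{itemize}

\begin{lemma}\label{lem:reach}
If $W\to\infty$, then the set $\mathcal R(z)$ of endpoints of admissible paths from $z$ is dense in $E$, for every $z$.
\end{lemma}

\begin{proof}
\textbf{Step 1: $\mathcal R(z)$ has non-empty interior.} The closure of $\mathcal R(z)$ is stable under moves. Suppose that no admissible path from $z$ switches coordinate $j$. Then $\theta_j$ is constant on this closure. Take a point of the closure that minimises $W(x)-\arctan(\theta_jx_j)$, and switch every coordinate with $\theta_i\partial_iW>0$. Now $\theta\cdot\nabla W\le0$, so moving forward strictly decreases the function, a contradiction.

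Thus any coordinate can be switched starting from any point, and by concatenation some path from $z$ switches all of them. Its velocities span $\R^d$. Varying the lengths of its segments therefore produces an open set of endpoints.

\textbf{Step 2.} Let $G$ be the interior of $\mathcal R(z)$, which is stable under moves. We claim that an admissible path ending in $\ol G$ starts in $\ol G$. Choose $\Phi\in C^1$ with $\Phi'>0$ and $e^{-\Phi(W)}$ integrable. The canonical unit speed process with potential $\Phi(W)$ has the same moves. By Lemma \ref{lem:dual} it has an invariant probability measure with positive density. Its semigroup satisfies $P'_t1_G\ge1_G$, so equality holds a.e.

If the claim failed, a small translate of the path would lead from outside $\ol G$ into $G$. By ($*$), $P_t'1_G$ would be positive on a non-empty open set disjoint from $G$, which is impossible.

\textbf{Step 3.} Let $z'\in\ol G$. By Step 1, some path from $z'$ ends in the interior of $\mathcal R(z')\subset\ol G$. Its small translates end in $\ol G$, so they start in $\ol G$. Hence $\ol G$ is open as well as closed, and $\ol G=\R^d\times S$ for some non-empty $S$. Each $\partial_iW$ is non-zero somewhere, and there either $\theta\mapsto F_i\theta$ or its inverse is a move. So $S$ is stable under every $F_i$, and $\ol G=E$.
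\end{proof}

\begin{lemma}\label{lem:small}
If $W\to\infty$, there is a probability measure $\varrho$ with the following property. For each compact $K\subset\R^d$ there is $T_K$ such that, for every $T\ge T_K$, some $c>0$ satisfies $P_t((x,\theta),\cdot)\ge c\varrho$ for all $x\in K$, all $\theta$ and all $t\in[T_K,T]$.
\end{lemma}

\begin{proof}
Take a ball on whose boundary $W>W(0)$. For small $\epsilon>0$, the function $W-\epsilon\sum_ix_i$ has an interior minimiser $x^*$ on this ball, and $\partial_iW(x^*)>0$ for all $i$.

Start near $x^*$ with velocity $\mathbf 1=(1,\dots,1)$ and switch the coordinates $1,\dots,d$ at times $t_1<\dots<t_d<t$. For small $t$ this path is admissible. Its endpoint is a $C^1$ function of the starting point, of $t$ and of the $t_i$. Its derivative in $t_i$ tends to $2s(x^*)e_i$ as $t\to0$ and the starting point tends to $x^*$. By the inverse function theorem with parameters, there are an open set $O\subset E$ and times $t'<t''$ such that $P_t(z,\cdot)\ge c\varrho$ for $z\in O$ and $t\in[t',t'']$. Here $\varrho$ is uniform on a small ball, with velocity $-\mathbf 1$.

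By Lemma \ref{lem:reach} and ($*$), $\varrho P_u(O)>0$ for some $u$. Hence $P_t\ge c_n\varrho$ on $O$ for $t\in[nt'+(n-1)u,\,nt''+(n-1)u]$, and these intervals cover a half-line. Finally, Lemma \ref{lem:reach} and ($*$) cover $K\times\{\pm1\}^d$ by finitely many open sets, from each of which $O$ is reached at a fixed time with probability bounded below.
\end{proof}

\section{Proof of Theorem \ref{thm:erg} (Ergodicity)}\label{app:erg}

We say that the process is \emph{non-evanescent} if $\Pb_z(|\tilde X_t|\to\infty)=0$ for every $z$.

\begin{lemma}\label{lem:harris}
If $W\to\infty$ and the process is non-evanescent, then the conclusions of Theorem \ref{thm:erg} hold.
\end{lemma}

\begin{proof}
Almost surely $\tilde X$ visits some $B_n$ at arbitrarily large times. It then spends infinite time in $B_{n+1}$, so $\zeta=\infty$. By Lemma \ref{lem:dual}, $\mu$ is invariant. By Lemma \ref{lem:small} and the conditional Borel--Cantelli lemma, $Z$ a.s.\ visits every set of positive $\varrho$-measure, so it is Harris recurrent. Its skeletons are $\varrho$-irreducible. A positive Harris recurrent process with an irreducible skeleton is ergodic \cite[Theorem 6.1]{MT}.
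\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Let $q>0$ be continuous and $f(z)=\E_z\exp\{-\int_0^\infty q(\tilde X_t)dt\}$. Fix $x_0$. We show that $f=0$ a.e.\ on each flat $H$ through $x_0$, by downward induction on $n=\dim H$.

If $\theta\nparallel H$, then $f(\cdot,\theta)=0$ a.e.\ on $H+\R\theta$. By Fubini's theorem and continuity along lines, $f(\cdot,\theta)=0$ a.e.\ on $H$. This settles the case $n=0$. For $n\ge1$, the function $u=f1_{\{\theta\parallel H\}}$ equals $f$ a.e.\ on $H$. So $\cL u=qu$ a.e.\ for $\theta\parallel H$, while $\cL u\ge0=qu$ for $\theta\nparallel H$. Integrating \eqref{eq:div1} along the chords of $H\cap B_R$ gives
\begin{equation}\label{eq:flux}
\int_{H\cap B_R}q\,\ol u\,e^{-W}\le CR^{n-1}\max_{|x|=R}e^{-W(x)} .
\end{equation}
The right side tends to zero by (H1), which completes the induction. Taking $H=\{x_0\}$ shows that $f\equiv0$.

Now suppose that $p=\Pb_z(|\tilde X_t|\to\infty)>0$. On this event, the total time $T_n$ spent in $B_n$ is finite for each $n\ge1$. Choose $c_n\ge1$ with $\Pb_z(c_n<T_n<\infty)\le2^{-n-1}p$, and a continuous $q>0$ with $q\le2^{-n}/c_n$ on $B_n\setminus B_{n-1}$. Then $\int_0^\infty q(\tilde X_t)dt\le1$ with probability at least $p/2$, contradicting $f(z)=0$. So the process is non-evanescent, and Lemma \ref{lem:harris} applies.
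\end{proof}

\section{An isoperimetric inequality}

In this appendix we assume that, for some $\beta,\kappa,R_0>0$,
\begin{equation}\label{eq:cone}
x\cdot\nabla W\ge\max\{\beta,\ \kappa|x|\,|\nabla W|\}\qquad\text{for }|x|\ge R_0 .
\end{equation}
We fix $t_0>\max_{|x|\le R_0}W$ and put
\[
K=\{W\le t_0\},\qquad\chi=1_K,\qquad\Lambda=|\nabla W|+\chi .
\]

\begin{proposition}\label{prop:iso}
Let $H$ be a flat of positive dimension. Assume that $\beta>d-1$ if $H=\R^d$, and that $\beta>d-2$ otherwise. Then every compactly supported $u\ge0$ which is regular on $H$ satisfies
\[
\int_H\Lambda\,\ol u\,e^{-W}\le C\int_H(\cD u+\chi\ol u)\,e^{-W},
\]
where $C$ does not depend on $u$ or $H$.
\end{proposition}

At a given point, \eqref{eq:cone} guarantees a positive value of $|\partial_iW|$ for only one coordinate, which we cannot choose. The next lemma shows that one such coordinate is enough. It is the step that gives the constant $d-1$.

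\begin{lemma}\label{lem:walk}
Let $b\in(0,1]$ and let $\iota:\R^d\to\{1,\dots,d\}$ be Borel with $|x_{\iota(x)}|\ge b|x|$. There are $L,C$, depending only on $b$ and $d$, such that every Borel $u\ge0$ on $E$ that vanishes for $x$ near $0$ satisfies
\[
R^{-d}\int_{B_R}\ol u\le C\sum_{m\ge0}\cP_{2^{-m}R}(u)\qquad\text{for all }R>0,
\]
where
\[
\cP_r(u)=r^{-d}\int_{B_{Lr}}\sum_\theta\Big(|\Delta_{\iota(x)}u(x,\theta)|+\int_{-1}^1|u(x+rt\theta,\theta)-u(x,\theta)|\,dt\Big)dx .
\]
\end{lemma}

\begin{proof}
Consider the Markov chain on $E$ whose step has two halves. First, $\theta$ is replaced by $F_{\iota(x)}\theta$ with probability $1/2$. Then $x$ is replaced by $x+t\theta$, with $t$ uniform on $[-1,1]$. Each half preserves Lebesgue measure on $E$.

\textbf{Step 1: steering the chain.} Let $\eta=b/(4\sqrt d)$, and for $p\in\R^d$ put
\[
m_p=\max\{|\theta\cdot(x-p)|,\ |F_{\iota(x)}\theta\cdot(x-p)|\}.
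\]
Suppose that $m_p\ge\eta$. With probability at least $\eta/(8d)$, the next step uses a velocity attaining this maximum and moves towards $p$, with $\eta/(2d)\le|t|\le\eta/d$. It then decreases $|x-p|^2$ by at least $2|t|\eta-dt^2\ge\eta^2/(2d)$.

If $p=e_j$ and $\iota(x)\ne j$, then $m_p\ge\max\{b|x|,\,1-\sqrt d\,|x|\}\ge\eta$. If $p=0$ and $|x|\ge1/4$, then $m_p\ge b|x|\ge\eta$.

Start in $B_1$ and make one step without switching. For $j=1,\dots,d$ in turn, make steps that decrease $|x-e_j|^2$ as above until $\iota(x)=j$, and then switch coordinate $j$. After that, decrease $|x|^2$ until $|x|<1/4$. The number of steps used is at most a constant $N=N(b,d)$. Complete it to $N$ with steps having $|t|\le1/(4N\sqrt d)$. We conclude that, with probability at least $c=c(b,d)>0$, the velocities of the first $N$ displacements span $\R^d$ and the $N$th position lies in $B_{1/2}$.

\textbf{Step 2: small sets expand.} For Borel $S\subset E$ let $\sigma(r)=r^{-d}\int_{B_r}\ol{1_S}$. For each of the finitely many spanning sequences $\theta^1,\dots,\theta^N$, the vector $\sum_mt_m\theta^m$ with independent uniform $t_m$ has a bounded density. So from any start in $B_1$, the $N$th state is outside $S$ with probability at least $c-C\sigma(1/2)$.

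Integrate this over starting points in $S$ with position in $B_1$. Before each half step, the resulting measure is dominated by Lebesgue measure on $B_L\times\{\pm1\}^d$, where $L=1+N\sqrt d$. The triangle inequality gives $\sigma(1)(c-C\sigma(1/2))\le N\cP_1(1_S)$. The hypothesis on $\iota$ is scale invariant, so there is $\delta>0$ such that, for all $r$,
\begin{equation}\label{eq:sse}
\sigma(r/2)\le\delta\quad\Longrightarrow\quad\sigma(r)\le C\cP_r(1_S).
\end{equation}

\textbf{Step 3.} Let $S=\{u>a\}$ with $a>0$. As $\sigma$ vanishes near $0$, there is a least $m\ge0$ with $\sigma(2^{-m-1}R)\le\delta$. If $m\ge1$, then $\sigma(2^{-m}R)>\delta\ge c\,\sigma(R)$, because $\sigma$ is bounded. Whether or not $m=0$, \eqref{eq:sse} gives $\sigma(R)\le C\cP_{2^{-m}R}(1_S)$. Bound this by the sum over all $m$ and integrate over $a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
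Multiplying $u$ by a smooth function which is $0$ on $B_{R_0}$ and $1$ outside $K$ costs only a multiple of $\chi\ol u$. So we assume that $u=0$ on $B_{R_0}$. If $d=1$, the result follows by integrating $\partial_\theta(u\,\theta\sgn(x)e^{-W})$. From now on $d\ge2$.

For $t\ge t_0$, the ray in direction $\omega$ meets $\{W=t\}$ at a single radius $r(t,\omega)$. By \eqref{eq:cone} and the implicit function theorem, $|\nabla_\omega\log r|\le1/\kappa$ and $0<\partial_t\log r\le1/\beta$. Put $r(t)=r(t,e_1)$, and extend $\log r$ linearly to a $C^1$ function on $\R$. Since the sphere is connected,
\begin{equation}\label{eq:radius}
|x|\asymp r(W(x))\ \text{ for }|x|\ge R_0,\qquad0<r'/r\le1/\beta .
\end{equation}
For $I\subset\{1,\dots,d\}$ write $(\theta\cdot x)_I=\sum_{i\in I}\theta_ix_i$. If $i\ne j$, then $\theta_i\theta_j$ is odd under $F_j$. Hence \eqref{eq:odd} gives
\begin{equation}\label{eq:virial}
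\Big|\sum_\theta u\,(\theta\cdot x)_I\,(\theta\cdot\nabla W)-\ol u\sum_{i\in I}x_i\partial_iW\Big|\le C|x|\,\cD u .
\end{equation}

\textbf{Case 1: $H\ne\R^d$.} Let $I$ be the set of $i$ such that $e_i$ is parallel to $H$. Some velocity is parallel to $H$, and any velocity spans $\R^d$ together with $d-1$ of the $e_i$. So $|I|\le d-2$. If $j\notin I$, then $\theta$ and $F_j\theta$ are never both parallel to $H$, and so $\ol u\le\ol{|\Delta_ju|}$. We may therefore replace $\sum_{i\in I}x_i\partial_iW$ by $x\cdot\nabla W$ in \eqref{eq:virial}.

Let $\phi(t)=e^{-t}/r(t)$, so that $\phi\le-\phi'\le C\phi$. From $\sum_\theta\int_H\partial_\theta\big(u\,(\theta\cdot x)_I\,\phi(W)\big)=0$ we get
\[
\int_H\ol u\,\phi(W)\,\big(x\cdot\nabla W-|I|\big)\le C\int_H|x|\,\phi(W)\,\cD u .
\]
On the support of $u$ we have $x\cdot\nabla W-|I|\ge(1-|I|/\beta)\kappa|x|\,|\nabla W|$ and $|x|\phi(W)\asymp e^{-W}$. This proves the result in this case.

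\textbf{Case 2: $H=\R^d$.} For $|x|\ge R_0$, let $\iota(x)$ be the first index maximising $x_i\partial_iW$. By \eqref{eq:cone}, $|x_{\iota(x)}|\ge b|x|$ with $b=\kappa/d$, and $|\partial_{\iota(x)}W|\ge\beta/(d|x|)$. For $|x|<R_0$, let $\iota(x)$ be the first index maximising $|x_i|$. Then Lemma \ref{lem:walk} applies, and
\begin{equation}\label{eq:avail}
\ol{|\Delta_{\iota(x)}u|}\le C|x|\,\cD u .
\end{equation}
With $L'=L+\sqrt d$, it follows that $\cP_r(u)\le Cr^{1-d}\int_{B_{L'r}}\cD u$. Summing the geometric series gives
\begin{equation}\label{eq:riesz}
\int_{B_R}\ol u\le CR^d\int_{B_{L'R}}|x|^{1-d}\,\cD u .
\end{equation}

We next pass from balls to level sets. Fix $t\ge t_0$ and let $R=c_0r(t)$, where the constant $c_0$ is so small that $B_{L'R}\subset\{W<t\}$. Let
\[
h(x)=\min\{1,(R/|x|)^{d/b^2}\},\qquad\psi(x)=\min\{1,[t+1-W(x)]^+\}.
\]
The derivative $\partial_\theta((\theta\cdot x)h)$ equals $d$ on $B_R$, and equals $d\,h\,\big(1-(\theta\cdot x)^2/(b|x|)^2\big)$ outside $B_R$. For $i=\iota(x)$ we have $(\theta\cdot x)^2\ge b^2|x|^2+2\theta_ix_i\sum_{j\ne i}\theta_jx_j$, and the last term is odd under $F_i$. By \eqref{eq:odd} and \eqref{eq:avail},
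\[
\sum_\theta u\,\partial_\theta((\theta\cdot x)h)\le d\,\ol u\,1_{B_R}+C|x|\,\cD u .
\]
Combining this with \eqref{eq:virial} in the identity $\sum_\theta\int\partial_\theta\big(u\,(\theta\cdot x)\,h\,\psi\big)=0$ gives
\[
\int_{t<W<t+1}h\,\ol u\;x\cdot\nabla W\le d\int_{B_R}\ol u+C\int_{W<t+1}|x|\,\cD u .
\]
By \eqref{eq:radius}, $|x|\le Cr(t)$ and $h\ge c$ on $\{W<t+1\}$. Also $x\cdot\nabla W\ge c\,r(t)|\nabla W|$ on $\{t<W<t+1\}$. Using \eqref{eq:riesz}, we obtain
\[
\int_{t<W<t+1}|\nabla W|\,\ol u\le C\,r(t)^{d-1}\int_{W<t+1}|x|^{1-d}\,\cD u .
\]
Multiply by $e^{-t}$ and sum over $t=t_0,t_0+1,\dots$. Since $(d-1)/\beta<1$, \eqref{eq:radius} gives
\[
\sum_{t>W(x)-1}e^{-t}r(t)^{d-1}\le C|x|^{d-1}e^{-W(x)}\qquad\text{for }|x|\ge R_0 .
\]
This bounds the integral over $K^c$. The integral over $K$ is bounded by the term $\chi\ol u$.
\end{proof}

\section{Proof of Theorems \ref{thm:exp} and \ref{thm:unif} (Exponential and Uniform Ergodicity)}

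Both theorems follow from one estimate on the base process.

\begin{proposition}\label{prop:key}
Under the assumptions of Theorem \ref{thm:exp} there are $t_0,\delta,C>0$ such that $|A|$ is bounded away from zero on $\{W\ge t_0\}$, and the entrance time $\tau$ of $\tilde X$ into $K=\{W\le t_0\}$ satisfies
\begin{equation}\label{eq:key}
\E_{x,\theta}\exp\Big\{\delta\int_0^\tau|\nabla W(\tilde X_t)|\,dt\Big\}\le Ce^{W(x)/2}\qquad\text{for all }(x,\theta)\in E .
\end{equation}
\end{proposition}

\begin{proof}[Proof under Assumption \ref{ass:contour}]
Choose $\beta>d-1$, $\kappa$ and $R_0$ so that \eqref{eq:cone} holds and so that $|A|\ge c$ and $\gamma\le C|A|$ outside $B_{R_0}$. Let $t_0>0$, $K$, $\chi$ and $\Lambda$ be as in Proposition \ref{prop:iso}. Then $\gamma/s\le C\Lambda$ and $W\ge\beta\log\jx-C$.

For $\delta\in(0,1]$ let $q=\chi+\delta\Lambda$, and for bounded Borel $h\ge0$ put
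\[
Gh(z)=\E_z\int_0^\infty(\Lambda h)(\tilde Z_t)\,e^{-\int_0^tq(\tilde X_u)du}\,dt\le\delta^{-1}\sup h .
\]
By Lemma \ref{lem:FK}, $f=Gh$ solves $qf-\cL f=\Lambda h$. We fix $x_0$ and bound $G$ in a norm built from the flats through $x_0$. In Steps 1--3, no constant depends on $x_0$, $\delta$ or $h$.

\textbf{Step 1: the norm.} Let $\epsilon>0$ be small, with $\beta(1-d\epsilon)>d-1$. For a flat $H$ of dimension $n\ge1$ define
\[
\|f\|_H^2=\int_H\Lambda\,\ol{f^2}\,e^{-(1-n\epsilon)W}.
\]
Put also $\|f\|^2_{\{x_0\}}=\ol{f^2}(x_0)e^{-W(x_0)}$ and $\|f\|^2=\sum_H\|f\|_H^2$. By (iii), $\Lambda\le C_\epsilon e^{\epsilon W}$.

We claim that $\|1\|\le C$. For $1\le n<d$, the integrand is at most $C\jx^{-\beta(1-d\epsilon)}$. For $n=d$, use polar coordinates. Outside $B_{R_0}$ we have $|\nabla W|\le\kappa^{-1}\partial_rW$ and $r^{d-1}\le Ce^{(d-1)W/\beta}$. So the integral along each ray is at most $C+C\int_0^\infty e^{((d-1)/\beta-1+d\epsilon)t}dt<\infty$.

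\textbf{Step 2: parallel velocities.} On a flat $H$, write $u=f1_{\{\theta\parallel H\}}$ and $v=f-u$. Let $n\ge1$. For $\theta\parallel H$ we have $qu-\cL u=g$, where
\[
g=\Lambda h+\sum_i\ell_i\,v(x,F_i\theta),\qquad0\le g\le C\Lambda\big(\ol{h^2}+\ol{v^2}\big)^{1/2}.
\]
Let $\varphi=\varphi(W)$ be as in Lemma \ref{lem:energy}. We have $\cD(\varphi^2u^2)\le\varphi^2\cD(u^2)+C|\varphi\varphi'|\Lambda\ol{u^2}$. Apply Proposition \ref{prop:iso} to $\varphi^2u^2$, and use \eqref{eq:Du2}, $\chi\le q$ and Young's inequality. This gives
\begin{equation}\label{eq:hardy}
\int_H\varphi^2\Lambda\ol{u^2}\,e^{-W}\le C\int_H\Big(\varphi^2\big(\Gamma(u)+q\ol{u^2}+\ol{ug}\big)+\varphi'^2\Lambda\ol{u^2}\Big)e^{-W}.
\end{equation}
By \eqref{eq:cacc}, the bound on $g$, and Young's inequality again,
\begin{equation}\label{eq:hardy2}
\int_H\varphi^2\Lambda\ol{u^2}\,e^{-W}\le C\int_H\Lambda\Big(\varphi^2\big(\ol{h^2}+\ol{v^2}\big)+\varphi'^2\,\ol{u^2}\Big)e^{-W},
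\end{equation}
with $C$ independent of $\varphi$.

Let $\varphi_T(t)=\varphi_1(t/T)$, where $\varphi_1$ is smooth and non-increasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Take $\varphi(t)=e^{n\epsilon t/2}\varphi_T(t)$ and let $T\to\infty$. Since $u$ is bounded, $\|u\|_H<\infty$, and we get $\|u\|_H^2\le C(\|h\|_H^2+\|v\|_H^2+\epsilon^2\|u\|_H^2)$ with $C$ independent of $\epsilon$. We now fix $\epsilon$ small enough to conclude that
\begin{equation}\label{eq:parallel}
\|u\|_H^2\le C\big(\|h\|_H^2+\|v\|_H^2\big).
\end{equation}

\textbf{Step 3: transversal velocities.} The equation for $f$ gives $|\partial_\theta f|\le C\Lambda(\ol{f^2}+\ol{h^2})^{1/2}$. For $p>0$, the function $f^2e^{-pW}$ tends to zero at infinity. Integrating its derivative along a half-line gives
\begin{equation}\label{eq:trace}
f(x,\theta)^2e^{-pW(x)}\le C\int_0^\infty\Big(\Lambda\big(\ol{f^2}+\ol{h^2}\big)e^{-pW}\Big)(x+t\theta)\,dt .
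\end{equation}
Let $0\le n<d$, $\theta\nparallel H$ and $p=1-(n+1)\epsilon$. The weight in $\|\cdot\|_H^2$ is at most $Ce^{-pW}$. Integrating \eqref{eq:trace} over $x\in H$ therefore gives
\[
\|v\|_H^2\le C\sum_{\theta\nparallel H}\big(\|f\|^2_{H+\R\theta}+\|h\|^2_{H+\R\theta}\big).
\]
On $\R^d$ we have $v=0$, and on $\{x_0\}$ we have $u=0$. Together with \eqref{eq:parallel}, downward induction on $n$ gives $\|Gh\|\le C_1\|h\|$.

\textbf{Step 4.} Choose $\delta\le1/(4C_1)$. Then $V=\sum_{m\ge0}(2\delta)^mG^{m+1}1$ satisfies $\|V\|\le C$, so that $V(x_0,\theta)\le Ce^{W(x_0)/2}$. By the Markov property and the exponential series,
\[
V(z)=\E_z\int_0^\infty\Lambda(\tilde X_t)\,e^{\int_0^t(\delta\Lambda-\chi)(\tilde X_u)du}\,dt\ \ge\ \delta^{-1}\,\E_z\Big(e^{\delta\int_0^\tau|\nabla W(\tilde X_t)|dt}-1\Big).
\]
Since $x_0$ is arbitrary and $W$ is bounded below, \eqref{eq:key} follows.
\end{proof}

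\begin{proof}[Proof under Assumption \ref{ass:second}]
We use a variant of the Lyapunov functions of \cite{BRZ,VR}. Let $h(t)=\log(1+\log(1+t))$ and $m=\max_j|A_j|$. For $\epsilon\in(0,1)$ and large $|x|$, put
\[
w_j=\sgn(A_j)\min\Big\{1,\frac{h(|A_j|)}{\epsilon h(m)}\Big\},\qquad\Psi=W+\theta\cdot w .
\]
Condition (H4) says that $h'(|A_j|)|\nabla A_j|=o(|\nabla W|)$, and $h(m)$ is bounded away from zero. So $w$ is locally Lipschitz and $\partial_\theta w=o(|\nabla W|)$.

By concavity of $h$, we have $w_j=\sgn A_j$ when $|A_j|\ge\epsilon m$. For such $j$, the quantity $\theta_j\partial_jW-2\theta_jw_j[\theta_j\partial_jW]^+$ equals $-|\partial_jW|$. For the other $j$ it is at most $|\partial_jW|\le\epsilon\|\nabla W\|_1$. Hence
\[
\cL\Psi\le-\big(1-2d\epsilon-2\gamma/\|A\|_1-o(1)\big)\|\nabla W\|_1\le-c|\nabla W|
\]
on $\{W\ge t_0\}$, if $\epsilon$ is small and $t_0$ is large. There we also have $|\Delta_i\Psi|\le2$ and $\ell_i\le C|\nabla W|$. So for small $a\in(0,1/2]$ and some $\delta>0$,
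\[
\cL e^{a\Psi}\le\big(a\cL\Psi+Ca^2|\nabla W|\big)e^{a\Psi}\le-\delta|\nabla W|e^{a\Psi}.
\]
By Dynkin's formula \cite[Theorem 5.5]{Davis}, $\exp\{a\Psi(\tilde Z_{t\wedge\tau})+\delta\int_0^{t\wedge\tau}|\nabla W|\}$ is a supermartingale for starting points outside $K$. Since $\Psi$ is bounded below, \eqref{eq:key} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
By \eqref{eq:key}, $\int_0^\tau|\nabla W|<\infty$ a.s., so $W(\tilde X_t)$ is bounded on $[0,\tau)$. Until $\tau$ the path thus stays in a compact set on which $\nabla W\ne0$, which forces $\tau<\infty$. By the Markov property the process is non-evanescent, and Lemma \ref{lem:harris} applies.

The entrance time of $X$ into $K$ is $\sigma=\int_0^\tau(|\nabla W|/|A|)(\tilde X_t)\,dt$. Hence, for some $\eta>0$,
\[
V(z):=\E_ze^{\eta\sigma}\le Ce^{W(x)/2}.
\]
Choose $t_1>0$ so that the process started in $K$ stays in a fixed compact set until time $t_1$. Splitting on $\{\sigma>t_1\}$ and its complement gives $P_{t_1}V\le e^{-\eta t_1}V+C$. By iteration, $P_TV\le\frac12V+b$ for all large multiples $T$ of $t_1$, with $b$ independent of $T$.

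On $\{V\le5b\}$, the time $\sigma$ is at most a fixed constant with probability at least $1/2$. By Lemma \ref{lem:small}, $P_T\ge c\varrho$ on this set when $T$ is large. Harris' theorem \cite[Theorem 1.2]{HM} states that a drift $PV\le aV+b$ with $a<1$, and a minorisation on $\{V\le R\}$ for some $R>2b/(1-a)$, imply $\|P^n(z,\cdot)-\mu\|_{TV}\le C(1+V(z))\rho^n$ for some $\rho<1$. Apply it to $P=P_T$. The distance to $\mu$ is non-increasing in $t$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
By \eqref{eq:key} and Jensen's inequality, $\E_z\int_0^\tau|\nabla W|\le C(1+W(x)^+)$. Let $2^j\ge\max\{t_0,1\}$ and start with $W(x)\le2^{j+1}$. The base process enters $\{W\le2^j\}$ no later than $\tau$, and $|A|\ge\underline A(2^j)$ until it does. So the mean time that $X$ needs to enter this set is at most $C2^j/\underline A(2^j)$.

Since $\underline A$ is non-decreasing and $\int^\infty dt/\underline A(t)<\infty$, these bounds are summable in $j$. By the strong Markov property, the mean entrance time into a fixed compact set is bounded on $E$. Markov's inequality and Lemma \ref{lem:small} give $P_T\ge c\varrho$ on all of $E$ for some $T$. This is Doeblin's condition.
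\end{proof}

\section{Proof of the results in Section \ref{sec:practical}}

\begin{proof}[Proof of Corollary \ref{cor:power}]
Here $W\asymp|x|^\alpha$ and $|A|\asymp|x|^{k+\alpha}$ for large $|x|$, and Assumption \ref{ass:contour} holds. Theorem \ref{thm:erg} applies for all $k$, and Theorem \ref{thm:exp} for $k\ge-\alpha$. Theorem \ref{thm:unif} applies for $k>0$, because then $\underline A(t)\asymp t^{1+k/\alpha}$.

If $k\le0$, then $\log\langle X_t\rangle$ changes at a bounded rate. In a given time the process cannot reach $B_1$ from far enough away, so it is not uniformly ergodic. If $k<0$, we argue as in \cite[Theorem 2.1]{VR}. From the origin, $|X_t|\le Ct^{1/|k|}$ for $t\ge1$, so
\begin{equation}\label{eq:cone-lower}
\|P_t((0,\theta),\cdot)-\mu\|_{TV}\ge\pi\big(|x|>Ct^{1/|k|}\big).
\end{equation}
The right side is at least $\exp\{-C't^{\alpha/|k|}\}$, which rules out an exponential rate when $k<-\alpha$.
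\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Put $\beta_k=\nu+d-1-k$. By \eqref{eq:poly},
\[
W=\beta_k\log\jx+O(1),\qquad x\cdot\nabla W\to\beta_k,\qquad|\nabla W|\le C/\jx .
\]

\textbf{Case 1: $k<\nu$.} Assumption \ref{ass:contour} holds and $|A|\asymp|x|^k$ for large $|x|$. Theorem \ref{thm:erg} applies, Theorem \ref{thm:exp} applies if $k\ge0$, and Theorem \ref{thm:unif} applies if $k>0$. Uniform ergodicity fails for $k\le0$ as in the previous proof. For $k<0$, the right side of \eqref{eq:cone-lower} decays only polynomially.

\textbf{Case 2: $k=\nu$.} Now $e^{-W}\asymp\jx^{1-d}$. Let $\eta=\min\{1,\nu/2\}$ and $\omega=e^{-\eta W/(d-1)}\asymp\jx^{-\eta}$. Condition \eqref{eq:cone} holds for any $\beta<d-1$. We choose $\beta>d-2$ with $(1+\eta/(d-1))\beta>d-1$. Proposition \ref{prop:iso} then applies on the flats $H\ne\R^d$. Applied to the potential $(1+\eta/(d-1))W$, it also holds on $\R^d$ with $\omega e^{-W}$ in place of $e^{-W}$. We have $\Lambda\asymp\jx^{-1}$, so on every flat of positive dimension,
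\begin{equation}\label{eq:cutoff}
\int_H\varphi_T'(W)^2\Lambda\,e^{-W}\le CT^{-2}\int_{H\cap\{T\le W\le2T\}}\jx^{-d}\longrightarrow0\qquad\text{as }T\to\infty .
\end{equation}

We first prove non-evanescence, with $q$ and $f$ as in Appendix \ref{app:erg}. By \eqref{eq:cacc} and \eqref{eq:cutoff}, $f=0$ a.e.\ on $\R^d$. For $n<d$ the right side of \eqref{eq:flux} still tends to zero, so the rest of that argument is unchanged. By Lemma \ref{lem:harris}, the process is non-explosive, Harris recurrent and ergodic.

We now follow the first proof of Proposition \ref{prop:key}, with $q=\chi+\delta\omega\Lambda$ and with $\omega\Lambda h$ replacing $\Lambda h$ in the definition of $G$. Let $p=d/(d-1)$. We use the norms
\[
\|f\|^2_{\R^d}=\int\omega\Lambda\ol{f^2}e^{-W},\qquad
\|f\|_H^2=\int_H\Lambda\ol{f^2}e^{-W}\ \ (1\le n<d),\qquad
\|f\|^2_{\{x_0\}}=\ol{f^2}(x_0)e^{-pW(x_0)} .
\]
Then $\|1\|\le C$ uniformly in $x_0$.

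For $1\le n<d$, inequality \eqref{eq:hardy2} still holds, as $\omega$ is bounded. With $\varphi=\varphi_T$ and \eqref{eq:cutoff} it gives \eqref{eq:parallel}. On $\R^d$, inequality \eqref{eq:hardy} holds with $\omega e^{-W}$ in place of $e^{-W}$ on both sides. Bound $\omega$ by a constant on the right, and use \eqref{eq:cacc} and \eqref{eq:cutoff}. This gives
\[
\|f\|_{\R^d}^2\le C\int\omega\Lambda\,\ol{fh}\,e^{-W}\le C\|f\|_{\R^d}\|h\|_{\R^d}.
\]
In Step 3 we use \eqref{eq:trace} with the present $p$. This is enough because $\Lambda e^{-W}\asymp e^{-pW}$ and $\Lambda e^{-pW}\le C\omega\Lambda e^{-W}$. Step 4 then gives
\[
\E_z\exp\Big\{\delta\int_0^\tau(\omega|\nabla W|)(\tilde X_t)\,dt\Big\}\le Ce^{pW(x)/2}.
\]
Here $\tau<\infty$ a.s., by Harris recurrence. Finally, $\omega|A|\asymp|x|^{\nu-\eta}\ge ce^{cW}$ outside $K$. The proof of Theorem \ref{thm:unif}, with $\omega|\nabla W|$ and $\omega|A|$ in place of $|\nabla W|$ and $|A|$, gives uniform ergodicity.

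\textbf{Case 3: $k>\nu$.} Now $\beta_k<d-1$. We claim that, if $u\ge0$ is regular and both $u$ and $\partial_\theta u$ decay exponentially, then
\begin{equation}\label{eq:trans}
\int\Big(|\nabla W|\,\ol u+\jx^{-1}\min_\theta u\Big)e^{-W}\le C\int\big(\cD u+e^{-|x|}\,\ol u\big)e^{-W}.
\end{equation}
Suppose first that $\beta_k\ne0$, and let $a=1+1/\beta_k$. Integrating $\partial_\theta(u\,(\theta\cdot x)e^{-aW})$ and using \eqref{eq:virial}, which holds for any $W$, gives
\[
\int\ol u\,(d-a\,x\cdot\nabla W)\,e^{-aW}\le C\int|x|\,\cD u\;e^{-aW}.
\]
The bracket tends to $d-1-\beta_k>0$, and $e^{-aW}\asymp\jx^{-1}e^{-W}$. This proves \eqref{eq:trans}.

If $\beta_k=0$, then $W$ is bounded. Let $\psi=\theta\cdot x/\jx$, so that $\partial_\theta\psi=(d-\psi^2)/\jx\ge0$. The average of $\psi^2$ over $\theta$ and $F_i\theta$ is at most $(x_i^2+(d-1)\sum_{j\ne i}x_j^2)/\jx^2\le d-1$. With $u_i=\min\{u,u+\Delta_iu\}$, we obtain
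\[
\int\jx^{-1}\,\ol{u_i}\le\sum_\theta\int u\,\partial_\theta\psi=-\sum_\theta\int\psi\,\partial_\theta u\le\sqrt d\int\cD u .
\]
Since $|\partial_iW|u\le C\jx^{-1}u_i+|\partial_iW||\Delta_iu|$, this proves \eqref{eq:trans} again.

For $\delta\in(0,1)$, let $f_\delta$ be the function in Lemma \ref{lem:FK} with $g=e^{-|x|}$ and $q=g+\delta$. Then $0\le f_\delta\le1$. Since the base process has bounded speed, $f_\delta$ decays exponentially, and by its equation so does $\partial_\theta f_\delta$. Integrating \eqref{eq:div2} gives
\[
\int\big(\Gamma(f_\delta)+2q\ol{f_\delta^2}\big)e^{-W}=2\int\ol{f_\delta g}\,e^{-W}\le C .
\]
Apply \eqref{eq:trans} to $f_\delta^2$, and use \eqref{eq:Du2} with $\Lambda=|\nabla W|$ and Young's inequality. We find that $\int\jx^{-1}\min_\theta f_\delta^2\,e^{-W}\le C$, uniformly in $\delta$.

Suppose that the process is non-explosive. Then $\mu$ is invariant, so $\Pb_\mu(|X_t|\to\infty)=0$ by Fatou's lemma. Therefore $\int_0^\infty g(\tilde X_t)dt=\infty$ a.s.\ from a.e.\ starting point, and $f_\delta\uparrow1$ a.e.\ as $\delta\downarrow0$. It follows that $\int\jx^{-1-\beta_k}dx<\infty$, which contradicts $\beta_k<d-1$. So the process explodes with positive probability from a set of positive $\mu$-measure. From such points it cannot converge to $\mu$.
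\end{proof}

\section{Proof of Theorem \ref{thm:counter}}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The polynomial $U$ has a non-degenerate minimum at $0$ and satisfies $x\cdot\nabla U\ge2U\ge c|x|^2$. This gives (H1), (H2), (H3) and (H5). Suppose that the process is exponentially ergodic. Then there are $M_0$, $\rho<1$ and a bounded Borel set $B\subset E$ with $\mu(B)>0$ such that $\|P_t(z,\cdot)-\mu\|_{TV}\le M_0\rho^t$ on $B$.

Under $\pi$, the coordinate $x_1$ has density proportional to $e^{-x_1^2}(1+x_1^{26})^{-1/2}$. It is independent of $N=(1+x_1^{26})^{1/2}(x_2-x_1)$, which is a centred Gaussian variable of variance $1/2$. Moreover,
\[
\partial_1U=2x_1+\frac{26x_1^{25}N^2}{1+x_1^{26}}-2(1+x_1^{26})^{1/2}N .
\]
Let $r$ be large, $J=[r-2/r,r+2/r]$ and $m=\pi(x_1\in J)\ge e^{-2r^2}$. If $x_1\in J$ and $r^{-4}\le|N|\le r$, then $|\partial_1U|\ge r^9$. Therefore
\begin{equation}\label{eq:layer}
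\pi\big(x_1\in J,\ |\partial_1U|<r^9\big)\le Cr^{-4}m .
\end{equation}
Choose smooth functions $\phi_1,\phi_2$ of $x_1$, supported in $J$, with values in $[0,1]$ and derivatives of order $r$. We can arrange that $\pi(\phi_1)\ge cm$ and that $\phi_2=1$ on the support of $\phi_1$.

Let $1/\delta=C_0r^2$, with $C_0$ a constant so large that $M_0\rho^{1/\delta}\le\pi(\phi_1)/2$. Define $f=\delta\int_0^\infty e^{-\delta t}P_t\check 1_B\,dt$, which takes values in $[0,1]$. By Lemma \ref{lem:dual},
\begin{equation}\label{eq:lower}
\mu(\phi_1f)=\delta\int_0^\infty e^{-\delta t}\mu(1_BP_t\phi_1)\,dt\ge\frac{\mu(B)\pi(\phi_1)}{2e}\ge cm .
\end{equation}

For large $r$, Lemma \ref{lem:FK} gives $\cL f=\delta f$ on $\{x_1\in J\}$. The rates grow at most polynomially, so we may integrate by parts across this slab. Integrating \eqref{eq:div2} against $\phi_2$ gives $\pi(\phi_2\Gamma(f))\le Crm$. Integrating \eqref{eq:div1} against $\phi_1$, and using \eqref{eq:odd}, gives
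\[
\delta\,\pi(\phi_1\ol f)=-\pi\Big(\phi_1'\sum_\theta\theta_1f\Big)\le Cr\,\pi\big(\phi_2\ol{|\Delta_1f|}\big).
\]
Split the last integral according to whether $|\partial_1U|<r^9$. By \eqref{eq:layer} and the Cauchy--Schwarz inequality, it is at most
\[
Cr^{-4}m+C\big(m\,r^{-9}\,\pi(\phi_2\Gamma(f))\big)^{1/2}\le Cr^{-4}m .
\]
Hence $\mu(\phi_1f)\le Cr^{-3}m/\delta\le Cm/r$, which contradicts \eqref{eq:lower} for large $r$.
\end{proof}

\end{document}
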